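\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem*{mthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\Kt}{K[\![t]\!]}
\newcommand{\Ot}{\mathcal{O}_K[\![t]\!]}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\An}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\LA}{\mathrm{LA}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{The possible orders of logarithmic growth for\\ $p$-adic differential equations without solvability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dwork conjectured that if a $p$-adic differential equation with bounded coefficients on the open unit disc has exactly $n$ independent convergent solutions, then these solutions have log-growth at most $n-1$. Ohkubo proved this in rank two, and later in corank one. In this paper, we determine, for every rank and every $n$, exactly which $n$-tuples occur as the orders of growth of the convergent solutions. In corank at most one, they are described by explicit inequalities that strengthen the conjectured bound. In higher corank, every tuple occurs. We also prove a growth bound in arbitrary rank, in terms of the Diophantine properties of the $p$-adic exponents at the boundary, and we show that it is optimal.
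\end{abstract}

\tableofcontents

\section{Introduction}
Over $\mathbb{C}$, the solutions of a linear differential system with bounded analytic coefficients on a disc are analytic and bounded on that disc. Over a $p$-adic field, both conclusions fail. The series $\exp(t)$ does not converge on the open unit disc, and $\log(1+t)$ converges there but is unbounded. Dwork found that when all solutions converge, they grow no faster than a power of $\log(1+t)$. He then asked what happens when only some of them converge. This paper gives the complete list of the orders of growth that can appear.

We first set up the problem. Let $K$ be a complete discretely valued field of mixed characteristic $(0,p)$, and let $K\{t\}$ be the ring of analytic functions on $|t|<1$. For $\delta\ge0$, put
\[
\Kt_\delta=\Big\{\sum a_it^i\in\Kt;\ \sup_i|a_i|/(i+1)^\delta<\infty\Big\}.
\]
Thus $\Kt_0$ is the ring of bounded functions. Let $M$ be a differential module over $\Kt_0$, that is, a finite free module with an operator $D$ satisfying the Leibniz rule for $d=d/dt$. We write
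\[
V=(M\otimes K\{t\})^{\nabla=0}=\ker(D|_{M\otimes K\{t\}}),\qquad m=\operatorname{rank}M,\qquad n=\dim_KV.
\]

\begin{thm}[{\cite[Theorem 1]{Dw}}]\label{thm:Dw}
If $n=m$, then $V\subset M\otimes\Kt_{m-1}$.
\end{thm}

\begin{conj}[{Dwork \cite{Dw}, as formulated in \cite{Ohk19}}]\label{conj:Dw}
If $n\ge1$, then $V\subset M\otimes\Kt_{n-1}$.
\end{conj}

The known cases are best described with a third invariant. Let $N$ be the number of intrinsic generic subsidiary radii of $M$ at the boundary $|t|=1$ that are equal to $1$ (see \S\ref{sec:glob}). We have $n\le N\le m$. By Dwork's transfer theorem, $N=m$ if and only if $n=m$ (\cite[\S4]{Ohk24}). Ohkubo proved Conjecture~\ref{conj:Dw} for $m=2$ in \cite[Main Theorem]{Ohk19}. In \cite{Ohk24}, he extended this to the case $n=N$, which includes $n=m-1$.

The {\it order} of $v\in V$ is $\lambda(v)=\inf\{\delta\ge0;v\in M\otimes\Kt_\delta\}\in[0,\infty]$. The {\it slopes} of $M$ are
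\[
\lambda_i=\min_{V'\subset V,\ \dim V'=i}\ \max_{v\in V'}\lambda(v)\qquad(1\le i\le n).
\]
They are the breaks of the log-growth filtration of $V$, counted with multiplicity. We call a sequence $0\le\lambda_1\le\dots\le\lambda_n$ {\it admissible} if $\lambda_n\le n-1$ and
\begin{equation}\label{eq:adm}
\lambda_1+\dots+\lambda_j\ \ge\ \sum_{i=1}^j\max\{0,\lambda_n-n+i\}\qquad(1\le j\le n-1).
\end{equation}

\begin{mthm}
Let $1\le n\le N\le m$ be integers, with $N<m$ if $n<m$. Let $0\le\lambda_1\le\dots\le\lambda_n\le\infty$.
\begin{enumerate}
\item[(i)] Suppose that $n=N$. There exists a differential module over $\Kt_0$ with invariants $(m,N,n)$ and slopes $\lambda_1,\dots,\lambda_n$ if and only if the sequence is admissible.
\item[(ii)] Suppose that $n<N$. Then such a module exists for every sequence.
\end{enumerate}
In particular, if only $m$ and $n$ are prescribed, the possible sequences of slopes are the admissible ones when $n\ge m-1$, and are arbitrary when $n\le m-2$.
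\end{mthm}

In (i), the bound $\lambda_n\le n-1$ is due to Dwork and Ohkubo. What we add is the system \eqref{eq:adm}, and the fact that there is no further constraint. For example, when $n=3$, the conditions are $\lambda_3\le2$ and $\lambda_3\le1+\lambda_1+\lambda_2$. In general, Dwork's bound is attained only if $\lambda_1+\dots+\lambda_j\ge j(j-1)/2$ for all $j$. Examples with $m=n=2$ and $\lambda_1=0$ were given in \cite[Example 5.3]{CT} and \cite{Ohk15}.

Part (ii) shows that, for $n<N$, Conjecture~\ref{conj:Dw} fails and cannot be repaired by any function of $(m,N,n)$. Our second result gives the bound that holds in its place. Near the boundary, $M$ has a largest direct summand satisfying the Robba condition, its {\it Robba part}. This summand has a $p$-adic exponent in the sense of Christol and Mebkhout, which is a tuple of elements of $\Z_p$ (Definition~\ref{dfn:exp}). For $\tau\ge1$, we call $a\in\Z_p$ {\it $\tau$-Diophantine} if there exists $c>0$ such that
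\[
|i+a|\ge c\,(1+|i|_\infty)^{-\tau}\quad\text{for all }i\in\Z\text{ with }i+a\neq0.
\]

\begin{thm}\label{thm:exp}
Suppose that $N\ge1$, and that the Robba part of $M$ has an exponent whose entries are $\tau$-Diophantine. Then
\[
V\subset M\otimes\Kt_{\tau(N-1)}.
\]
For every $N\ge2$ and every $\tau\ge1$, there exists such an $M$ with $n=1$ and $\lambda_1=\tau(N-1)$.
\end{thm}

We assume neither a Frobenius structure nor any condition on the differences of the exponents. Rational exponents are $1$-Diophantine, so they give $V\subset M\otimes\Kt_{N-1}$. Algebraic exponents are $\tau$-Diophantine for every $\tau>1$ by the Roth--Ridout theorem (\cite[\S6.2]{BG}), so they give $\lambda_n\le N-1$. When $n=N$, the exponent is zero, and we recover Theorem~\ref{thm:Dw} and the cases of the conjecture proved in \cite{Ohk19,Ohk24}. We prove the bound over an annulus (Theorem~\ref{thm:ann}). The lack of such a bound is the obstacle to higher rank pointed out in \cite[\S1]{Ohk19}. The effect of exponents on log-growth at a regular singular point was studied by Nakagawa \cite{Nak}.

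As in \cite{Ohk19}, we start from Kedlaya's decomposition theorem. For Theorem~\ref{thm:exp}, we average over $p$-power roots of unity, as in Dwork's construction of exponents (see \cite[Chapter 13]{pde}). The main point is a uniform bound for this operation in the presence of smaller radii (Proposition~\ref{prop:proj}). The inequalities \eqref{eq:adm} come from a gap estimate for the minors of a matrix of solutions (Lemma~\ref{lem:gap}). This is an analogue, at a fixed radius and without Frobenius, of the gap theorems of Drinfeld--Kedlaya \cite{DK} and Ohkubo \cite{Ohk21}. The construction for (i) imitates the Frobenius pull-back of a connection with a Griffiths transverse filtration. The construction for (ii) uses Hermite's operator, of which the example in \cite[Appendix 2]{Ohk19} is a special case up to scaling.

In Appendix 1, we prove the optimality statement of Theorem~\ref{thm:exp}. In Appendix 2, we give a direct example with slopes $(1,1)$, and point out that it conflicts with a semicontinuity statement in the literature.

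\subsection*{Notation}
We normalize $|p|=p^{-1}$ and put $\omega=p^{-1/(p-1)}$. The usual absolute value on $\Z$ is $|\cdot|_\infty$. The $\rho$-Gauss norm is $|\cdot|_\rho$; for vectors and matrices we take the maximum over the entries. We write $f'=df$. Recall that $f\in K\{t\}$ lies in $\Kt_\delta$ if and only if $|f|_{e^{-r}}=O(r^{-\delta})$ as $r\downarrow0$. For a function on an annulus, $\log|f|_{e^{-r}}$ is convex in $r$.

Since $K$ is discretely valued, the Hahn--Banach theorem holds over $K$, and any two norms on a finite dimensional $K$-vector space have a common orthogonal basis.

\section{Local estimate by subsidiary radii}\label{sec:loc}

Let $F_\rho$ be the completion of $K(t)$ for $|\cdot|_\rho$. For a differential module $W$ over $F_\rho$, put $IR(W)=\omega\rho^{-1}/|D|_{\mathrm{sp},W}\in(0,1]$, where $|D|_{\mathrm{sp},W}$ is the spectral norm. By the {\it radii} of $W$ we mean its intrinsic generic subsidiary radii. These are the numbers $IR(W_i)$, with multiplicity $\dim W_i$, for the Jordan--H\"older constituents $W_i$. The least of them is $IR(W)$. The module $W$ is the direct sum of its parts of given radius (\cite[Theorem 1.4.21]{KX}).

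Norms on $W$ are always compatible with $|\cdot|_\rho$. We put
\[
\theta=tD,\qquad\theta^{[s]}=\binom{\theta}{s}=\frac{t^sD^s}{s!}.
\]
On twisted polynomials, we use the submultiplicative norm $\|\sum b_iD^i\|=\max|b_i|_\rho\,\rho^{-i}$. We recall four known results.

\begin{thm}[{Dwork--Robba \cite{DR}, \cite[\S IV.3]{DGS}, applied in the generic disc}]\label{thm:DR}
Let $\dim W\le N$ and $0<R\le IR(W)$. For $x\in W$ and $s\ge1$,
\[
R^s|\theta^{[s]}x|\le s^{N-1}\max_{0\le i<N}R^i|t^iD^ix|.
\]
\end{thm}

\begin{thm}[{Christol--Dwork, \cite[Theorem 6.5.3, Corollary 6.5.4]{pde}}]\label{thm:CD}
Let $0\ne x\in W$, and let $L=D^h+\dots+b_0$ be the monic operator of least degree killing $x$.
\begin{enumerate}
\item[(a)] If all radii of $W$ are $\ge\omega$, then $\|L\|=\rho^{-h}$.
\item[(b)] If all radii of $W$ are $<\omega$, then $b_0\neq0$ and $\|b_0^{-1}L-1\|<1$.
\end{enumerate}
\end{thm}

Let $F^{(j)}$ be the closure of $K(t^{p^j})$ in $F_\rho$. It is the field $F_{\rho^{p^j}}$ in the variable $u=t^{p^j}$. We can regard $W$ as a differential module over $(F^{(j)},d/du)$, with the operator $u^{-1}p^{-j}\theta$.

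\begin{thm}[{\cite[Theorem 10.5.1]{pde}}]\label{thm:push}
The radii of $W$ over $F^{(1)}$ are obtained from its radii over $F_\rho$ as follows. Each $s>\omega$ is replaced by $s^p$ and $p-1$ copies of $\omega^p$. Each $s\le\omega$ is replaced by $p$ copies of $s/p$.
\end{thm}

Let $\LA_k$ be the Banach algebra of functions $f:\Z_p\to\mathbb{Q}_p$ such that each function $z\mapsto f(a+p^kz)$ is given by a power series whose coefficients tend to $0$. The norm $\|f\|$ is the maximum of the absolute values of all these coefficients.

\begin{thm}[{Amice, see \cite[Th\'eor\`eme I.4.7]{Col}}]\label{thm:Amice}
The functions $\lfloor s/p^k\rfloor!\binom{z}{s}$, $s\ge0$, form an orthonormal basis of $\LA_k$.
\end{thm}

\begin{lem}\label{lem:calc}
Suppose that $\dim W\le N$, that $\theta$ has operator norm at most $C_0\ge1$, and that $IR(W)^{p^k}\ge\omega^{1/2}$. For $f=\sum a_s\binom zs\in\LA_k$, the series $f(\theta)=\sum a_s\theta^{[s]}$ converges, and
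\[
|f(\theta)x|\le C_1p^{k(N-1)}\|f\|\,|x|\qquad(x\in W),
\]
where $C_1$ depends only on $p,N,C_0$. The map $f\mapsto f(\theta)$ is a ring homomorphism, and $f(\theta)t^i=t^if(\theta+i)$ for $i\in\Z$. The operator
\[
\Pi_k=\one_{p^k\Z_p}(\theta)
\]
is an $F^{(k)}$-linear idempotent commuting with $\theta$, and $\dim_{F^{(k)}}\Pi_kW=\dim_{F_\rho}W$.
\end{lem}
\begin{proof}
Put $h=\lfloor s/p^k\rfloor$. We have $|h!|\le p(h+1)\omega^h$ and $|t^iD^ix|\le C_0^i|x|$. Theorems~\ref{thm:DR} and \ref{thm:Amice} give
\[
|a_s\theta^{[s]}x|\le\|f\|\cdot p(h+1)\omega^h\cdot\big(C_0p^k(h+1)\big)^{N-1}\omega^{-(h+1)/2}|x|.
\]
This proves the convergence and the bound. The algebraic identities hold for polynomials, which are dense in $\LA_k$. In particular, $\Pi_k$ commutes with $t^{p^k}$, hence with $K(t^{p^k})$, and by continuity with $F^{(k)}$. Finally, $t^a\Pi_kt^{-a}=\one_{a+p^k\Z_p}(\theta)$. Therefore $W=\bigoplus_{0\le a<p^k}t^a\Pi_kW$, which gives the dimension.
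\end{proof}

The operator $\Pi_k$ is the average of the Taylor substitutions $t\mapsto\zeta t$ over $\zeta^{p^k}=1$. Let $W_0$ be the part of $W$ of radius $1$, and let $\pi:W\to W_0$ be the projection along the other parts. On $W_0$, the operator $\Pi_j$ is defined for every $j$. We put $P_j=\Pi_j\pi$.

\begin{prop}\label{prop:proj}
Let $N\ge1$, $C_0\ge1$ and $R_0\in(0,1)$. There exist $k_0$ and $C$, depending only on these data and $p$, with the following property. Let $j\ge k_0$. Suppose that $\dim W=N$, that $\theta$ has operator norm at most $C_0$, and that every radius $s\ne1$ of $W$ satisfies $R_0\le s^{p^j}<\omega$. Then
\[
|P_jx|\le Cp^{j(N-1)}|x|\qquad(x\in W).
\]
\end{prop}
\begin{proof}
Choose $k_0$ with $R_0^{1/p^{k_0}}\ge\omega^{1/2}$, and put $k=j-k_0$. Then Lemma~\ref{lem:calc} applies to $W$ at level $k$. We regard $W$ as a differential module over $F^{(j)}$, with $u=t^{p^j}$ and the operator $T=u^{-1}p^{-j}\theta$. Note that
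\begin{equation}\label{eq:T}
u^iT^i=\prod_{l=0}^{i-1}(p^{-j}\theta-l).
\end{equation}
The submodule $\Pi_kW$ has dimension $Np^{k_0}$. Since $P_j\Pi_k=\Pi_kP_j=P_j$, it is the direct sum of the submodules $U_0=P_jW$ and $U_1=\ker P_j\cap\Pi_kW$. The dimension of $U_0$ is $N_0=\dim_{F_\rho}W_0$.

By \eqref{eq:T} and Lemma~\ref{lem:calc} for $W_0$ at level $j$, the operators $u^iT^i$ on $U_0$ are bounded independently of $i$. Hence the radii of $U_0$ are $\ge\omega$. On the other hand, apply Theorem~\ref{thm:push} $j$ times, noting that $\omega/p=\omega^p$. A radius $s<1$ produces only radii $\le\max\{s^{p^j},\omega^p\}<\omega$. A radius $1$ produces one radius $1$, and otherwise radii $\le\omega^p$. So exactly $N_0$ radii of $W$ over $F^{(j)}$ are $\ge\omega$. It follows that all radii of $U_1$ are $<\omega$.

For $y\in U_0$, put $|y|_*=\sup_{i\ge0}|u^iT^iy|$. Theorem~\ref{thm:CD}(a) and induction on $i$ give $|y|_*=\max_{i<N}|u^iT^iy|$. Moreover, $|Qy|_*\le\|Q\|\,|y|_*$ for every twisted polynomial $Q$ in $T$ over $F^{(j)}$.

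Now let $x\in W$, and write $y=\Pi_kx=y_0+y_1$ with $y_0=P_jx$ and $y_1\in U_1$. By Theorem~\ref{thm:CD}(b), there is a $Q$ of degree at most $Np^{k_0}$ with $Qy_1=0$ and $\|Q-1\|<1$. Hence
\[
|y_0|\le|y_0|_*=|Qy_0|_*=\max_{i<N}|u^iT^iQy|\le\max_{i<N+Np^{k_0}}|u^iT^iy|.
\]
By \eqref{eq:T}, we have $u^iT^iy=f_i(\theta)x$, where $f_i(z)=\one_{p^k\Z_p}(z)\prod_{l<i}(p^{-j}z-l)$. This function has norm at most $p^{k_0i}$ in $\LA_k$. We conclude by Lemma~\ref{lem:calc}.
\end{proof}

\section{Global estimate by exponents}\label{sec:glob}

For $\alpha\in(0,1)$, let $K\langle\alpha/t,t]\!]_0$ be the ring of bounded analytic functions on $\alpha\le|t|<1$. Let $\mathcal E$ be the completion of its fraction field for $|\cdot|_1$. Radii over $\mathcal E$ are defined as in \S\ref{sec:loc}, with $\rho=1$. Let $\An$ be the ring of analytic functions on $\alpha<|t|<1$. For $I=[\gamma,\delta]\subset(\alpha,1)$, let $\An_I$ be the ring of analytic functions on $|t|\in I$, with the norm $|\cdot|_I=\max\{|\cdot|_\gamma,|\cdot|_\delta\}$.

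In this section, $M$ is a differential module over $K\langle\alpha/t,t]\!]_0$, and $N$ is the multiplicity of $1$ among the radii of $M\otimes\mathcal E$. Modules over $\Kt_0$ are treated by base change.

\begin{thm}\label{thm:dec}
After increasing $\alpha$, the following hold.
\begin{enumerate}
\item[(a)] {\rm(Kedlaya, \cite[Theorem 2.3.9, Remark 2.3.11]{KX}; see \cite[Theorems 3.4, 3.5]{Ohk19})} There is a decomposition $M=M'\oplus M''$ of differential modules, with $M''$ of rank $N$. For $\rho\in(\alpha,1)$, the radii of $M'\otimes F_\rho$ are $<1$, and those of $M''\otimes F_\rho$ are $\rho^{\beta_1},\dots,\rho^{\beta_N}$, for some constants $\beta_i\ge0$.
\item[(b)] {\rm(Christol--Mebkhout, see \cite[\S12.6]{pde})} There is a decomposition $M''\otimes\An=M_0\oplus M_1$, in which $M_0$ accounts for the radii with $\beta_i=0$, and $M_1$ for those with $\beta_i>0$.
\end{enumerate}
\end{thm}

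We fix such an $\alpha$, and call $M_0$ the {\it Robba part} of $M$. We define the norms $|\cdot|_\rho$ using bases of $M'$ and $M''$ over $K\langle\alpha/t,t]\!]_0$. Any other basis of $M$ changes these norms by a factor bounded independently of $\rho$. The operator norm of $\theta$ is also bounded independently of $\rho$. By Lemma~\ref{lem:calc}, the operators $f(\theta)$, for $f\in\LA_j$, act continuously on $M_0$ and on $M_0\otimes\An_I$. Every horizontal section of $M\otimes\An$ lies in $M_0$, because a non-zero horizontal vector over $F_\rho$ spans a submodule of radius $1$.

\begin{dfn}[{cf.\ \cite[\S13.5]{pde}, \cite[\S3.4]{Ked15}}]\label{dfn:exp}
Let $N_0$ be the rank of $M_0$. A tuple $(a_1,\dots,a_{N_0})\in\Z_p^{N_0}$ is an {\it exponent} of $M_0$ if there exist $I=[\gamma,\delta]\subset(\alpha,1)$ with $\gamma<\delta$, a constant $b$, and, for all large $j$, a basis $x_{j,1},\dots,x_{j,N_0}$ of $M_0\otimes\An_I$, such that
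\begin{enumerate}
\item[(a)] $\one_{a_l+p^j\Z_p}(\theta)x_{j,l}=x_{j,l}$ for all $l$;
\item[(b)] the matrix of this basis in a fixed basis, and its inverse, have norm $|\cdot|_I$ at most $p^{bj}$.
\end{enumerate}
\end{dfn}

Condition (a) says that the substitution $t\mapsto\zeta t$ multiplies $x_{j,l}$ by $\zeta^{a_l}$ when $\zeta^{p^j}=1$. Exponents always exist (loc.\ cit.). The next theorem contains the first assertion of Theorem~\ref{thm:exp}.

\begin{thm}\label{thm:ann}
Suppose that $N\ge 1$, and that $M_0$ has an exponent with $\tau$-Diophantine entries. Then every horizontal section $v$ of $M\otimes\An$ satisfies $|v|_{e^{-r}}=O(r^{-\tau(N-1)})$ as $r\downarrow0$.
\end{thm}
\begin{proof}
Let $\pi:M''\otimes\An\to M_0$ be the projection, and put $P_j=\Pi_j\pi$. Below, $j$ and $k$ are large. The letters $C,c$ denote positive constants independent of $j$ and $k$, which may change from line to line.

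{\it Step 1: a bound near the boundary.} Choose $\kappa>0$ such that $e^{-\kappa\beta_i}<\omega$ whenever $\beta_i>0$. Put $r_j=\kappa p^{-j}$ and $\rho_j=e^{-r_j}$. For $\rho\in\{\rho_{j-1},\rho_j\}$ and $\beta_i>0$, we have $e^{-p\kappa\beta_i}\le(\rho^{\beta_i})^{p^j}<\omega$. So Proposition~\ref{prop:proj} gives
\begin{equation}\label{eq:outer}
|P_jx|_{\rho_j},\ |P_{j+1}x|_{\rho_j}\le Cp^{j(N-1)}|x|_{\rho_j}\qquad(x\in M''\otimes\An).
\end{equation}

{\it Step 2: convergence at a fixed radius.} Take $I$, $a_l$ and $x_{j,l}$ as in Definition~\ref{dfn:exp}. Put $\rho_*=e^{-r_*}=(\gamma\delta)^{1/2}$ and $\eta=(\gamma/\delta)^{1/2}<1$. For $x\in M''\otimes\An_I$, expand
\[
\pi x=\sum_{l=1}^{N_0}\sum_{i\in\Z}f_{l,i}\,t^ix_{j+1,l},\qquad f_{l,i}\in K.
\]
By condition (b), the term with index $(l,i)$ has norm at most $Cp^{2bj}\eta^{|i|_\infty}|x|_I$ at $\rho_*$. By condition (a), $P_jx$ is the sum of the terms with $i+a_l\in p^j\Z_p$, and $P_{j+1}x$ is the sum of those with $i+a_l\in p^{j+1}\Z_p$. Let $S_jx$ be the sum of the terms with $i+a_l=0$. Then $S_j$ is a $K$-linear map of rank at most $N_0$.

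If $0\ne i+a_l\in p^j\Z_p$, then $1+|i|_\infty\ge cp^{j/\tau}$ by the Diophantine condition. Therefore
\begin{equation}\label{eq:inner}
|P_jx-S_jx|_{\rho_*},\ |P_{j+1}x-S_jx|_{\rho_*}\le C\exp(-cp^{j/\tau})|x|_I.
\end{equation}
So $P_j$ and $S_j$ converge to the same continuous $K$-linear map
\[
P_\infty:M''\otimes\An_I\to M''\otimes F_{\rho_*}.
\]
As a limit of maps of rank at most $N_0$, it has rank at most $N_0$. Hence $P_\infty(M'')$ is closed. Since $M''$ is dense in $M''\otimes\An_I$, it is the whole image of $P_\infty$. We have $P_jv=v$ for all $j$, because $v\in M_0$ and $\theta v=0$. Thus $v=P_\infty x$ for some $x\in M''$. For this $x$, the norms $|x|_\rho$ are bounded.

{\it Step 3: interpolation.} Put $\Delta_j=P_{j+1}x-P_jx$. For $j>k$, we have $r_j\le r_k/2$ and $r_k<r_*$. When $r_k$ is written as a convex combination of $r_j$ and $r_*$, the weight of $r_*$ is therefore at least $r_k/(2r_*)$. By convexity, \eqref{eq:outer} and \eqref{eq:inner} give
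\[
|\Delta_j|_{\rho_k}\le Cp^{j(N-1)}\exp(-cp^{j/\tau-k})=Cp^{k\tau(N-1)}X^{\tau(N-1)}e^{-cX},\qquad X=p^{j/\tau-k}.
\]
The function $X^{\tau(N-1)}e^{-cX}$ is bounded for $X>0$, and tends to $0$ as $X\to\infty$. So the series $P_{k+1}x+\sum_{j>k}\Delta_j$ converges on $\rho_*\le|t|\le\rho_k$. Its sum is $v$, since this holds at $\rho_*$. Using \eqref{eq:outer} for the first term, we obtain $|v|_{\rho_k}\le Cp^{k\tau(N-1)}$. The radii between $\rho_k$ and $\rho_{k+1}$ are covered by convexity.
\end{proof}

The following consequence also follows from \cite{Ohk24}.

\begin{cor}\label{cor:nN}
Let $M$ be a differential module over $\Kt_0$ with $n=N\ge1$, and let $v_1,\dots,v_n$ be a basis of $V$. Then $|v_1\wedge\dots\wedge v_n|_\rho$ is bounded as $\rho\uparrow1$, and $V\subset M\otimes\Kt_{n-1}$.
\end{cor}
\begin{proof}
The $v_i$ lie in $M''\otimes\An$. Let $f\in\An$ be their determinant in a basis of $M''$. It is non-zero, because the $v_i(0)$ are linearly independent. It satisfies $f'\in f\An$, so it has no zeroes. Hence $f$ is a unit, and $|f|_\rho=C\rho^i$ for some $C>0$ and $i\in\Z$. This proves the first assertion. It also shows that the $v_i$ form a basis of $M_0$. So $(0,\dots,0)$ is an exponent, and Theorem~\ref{thm:ann} applies with $\tau=1$.
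\end{proof}

\section{Proof of Main Theorem}\label{sec:main}

From now on, $M$ is a differential module over $\Kt_0$. After choosing a basis, we have $V=\{v\in K\{t\}^m;v'=Av\}$ for a matrix $A$ over $\Kt_0$. The map $v\mapsto v(0)$ is injective on $V$.

\subsection*{Necessity of the inequalities}

Fix $\rho\in(0,1)$. Choose a basis $v_1,\dots,v_n$ of $V$ that is orthogonal for both norms $|v(0)|$ and $|v|_\rho$. Order it so that the numbers
\[
x_i=\log(|v_i|_\rho/|v_i(0)|)
\]
satisfy $0\le x_1\le\dots\le x_n$. Put $s_0=1$ and
\[
s_j=\max_{\#J=j}\frac{|\bigwedge_{i\in J}v_i|_\rho}{\prod_{i\in J}|v_i|_\rho},\qquad\sigma_j=\frac{s_j}{s_{j-1}}\qquad(1\le j\le n).
\]
Then $\sigma_1=1$ and $0<\sigma_j\le1$. Put $C_A=\max\{1,|A|_1\}$.

\begin{lem}\label{lem:gap}
Let $B\ge1$ be an integer such that, for every non-zero $v\in V$, all terms of $v$ of degree $>B$ have $\rho$-Gauss norm $<|v|_\rho$. Then $\sigma_{j+1}\ge\sigma_j/(C_AB)$ for $1\le j<n$.
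\end{lem}
\begin{proof}
We write $|\cdot|$ for $|\cdot|_\rho$. Suppose that $\sigma_{j+1}<\sigma_j/(C_AB)$. Let $Y$ be the matrix with columns $v_i$. Choose a $j\times j$ submatrix $Y_{I,J}$ with $|\det Y_{I,J}|=s_j\prod_{i\in J}|v_i|$, and choose $l\notin J$. There are unique $c_i\in F_\rho$ such that
\[
w=v_l-\sum_{i\in J}c_iv_i
\]
vanishes in the rows $I$. The other entries of $w$ are, up to sign, minors of size $j+1$ divided by $\det Y_{I,J}$. Together with Cramer's rule, this gives
\[
|c_i||v_i|\le|v_l|,\qquad|w|\le\sigma_{j+1}|v_l|<|v_l|.
\]
We have $w'=Aw-\sum c_i'v_i$. In the rows $I$, this reads $Y_{I,J}(c_i')_i=(Aw)_I$. By the cofactor formula, row $i$ of $Y_{I,J}^{-1}$ has norm at most $1/(\sigma_j|v_i|)$. Hence
\[
|c_i'||v_i|\le C_A(\sigma_{j+1}/\sigma_j)|v_l|<|v_l|/B.
\]

Let $\partial_s=t^sd^s/s!$, acting coordinatewise. It has operator norm at most $1$ on $F_\rho$. We have $\partial_sc_i=(t/s)\partial_{s-1}c_i'$ and $|1/s|\le s$. So $|\partial_sc_i||v_i|<|v_l|$ for $1\le s\le B$. The Leibniz rule for $\partial_sw$ now gives
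\begin{equation}\label{eq:small}
\Big|\partial_sv_l-\sum_{i\in J}c_i\partial_sv_i\Big|<|v_l|\qquad(0\le s\le B).
\end{equation}
Write $v_i=\sum_bv_{i,b}t^b$ with $v_{i,b}\in K^m$. For $b\le B$, the operator $\sum_{s=b}^B(-1)^{s-b}\binom sb\partial_s$ fixes $t^b$ and kills the other monomials of degree at most $B$. It multiplies the remaining monomials by integers. Hence \eqref{eq:small} and the assumption on $B$ imply
\[
\Big|v_{l,b}-\sum_{i\in J}c_iv_{i,b}\Big|\rho^b<|v_l|.
\]
For $b>B$, the same inequality follows directly from the assumption on $B$.

By the Hahn--Banach theorem, there is a $K$-linear map $\phi:F_\rho\to K$ of norm $1$ with $\phi(1)=1$. Applying it, we see that every term of $v_l-\sum\phi(c_i)v_i\in V$ has norm $<|v_l|$. This contradicts the orthogonality of the basis.
\end{proof}

\begin{proof}[Proof of the ``only if'' part of (i)]
Put $\rho=e^{-r}$ and $L=\log(1/r)$, and let $r\downarrow0$. The basis $v_i$ and the numbers $x_i,\sigma_i$ depend on $r$. By Corollary~\ref{cor:nN}, the term of degree $b$ of $v\in V$ has $\rho$-Gauss norm at most
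\[
\rho^{b/2}|v|_{\rho^{1/2}}\le Ce^{-br/2}r^{1-n}|v(0)|,
\]
with $C$ independent of $v$ and $r$. So we may take $B=O(L/r)$ in Lemma~\ref{lem:gap}. The numbers $g_i=-\log\sigma_i$ therefore satisfy
\begin{equation}\label{eq:g}
g_i\ge0,\qquad g_{i+1}\le g_i+L+o(L).
\end{equation}

The $v_i(0)$ are orthogonal, so
\[
|v_1\wedge\dots\wedge v_j|_\rho\ge|v_1(0)\wedge\dots\wedge v_j(0)|=\prod_{i\le j}|v_i(0)|.
\]
This gives
\begin{equation}\label{eq:xg}
x_1+\dots+x_j\ge g_1+\dots+g_j.
\end{equation}
For $j=n$, the ratio $|v_1\wedge\dots\wedge v_n|_\rho/|v_1(0)\wedge\dots\wedge v_n(0)|$ does not depend on the basis, and it is bounded by Corollary~\ref{cor:nN}. Hence $\sum_{i\le n}x_i\le\sum_{i\le n}g_i+O(1)$. Subtracting \eqref{eq:xg} for $j=n-1$, we get $x_n\le g_n+O(1)$. With \eqref{eq:g} and \eqref{eq:xg}, this yields
\begin{equation}\label{eq:fixed}
\sum_{i\le j}\frac{x_i}L\ge\sum_{i\le j}\max\Big\{0,\frac{x_n}L-n+i\Big\}-o(1).
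\end{equation}

Let $V_i\subset V$ be a fixed $i$-dimensional subspace whose elements have order at most $\lambda_i$. For each $\varepsilon>0$, we have $|v|_\rho\le C_\varepsilon r^{-\lambda_i-\varepsilon}|v(0)|$ on $V_i$. This subspace meets the span of $v_i,\dots,v_n$ non-trivially, and on that span $|v|_\rho\ge e^{x_i}|v(0)|$. So $\limsup x_i/L\le\lambda_i$. Since $|v|_\rho\le e^{x_n}|v(0)|$ on $V$, we have $\limsup x_n/L=\lambda_n$.

Now let $r\downarrow0$ in \eqref{eq:fixed} along a sequence on which $x_n/L\to\lambda_n$. We obtain \eqref{eq:adm}. The bound $\lambda_n\le n-1$ is part of Corollary~\ref{cor:nN}.
\end{proof}

\subsection*{Construction for admissible slopes}

We call $\gamma\in\R^n$ a {\it staircase} if its coordinates, arranged in increasing order, start with $0$ and increase by at most $1$ at each step.

\begin{lem}\label{lem:stair}
Let $\lambda=(\lambda_1,\dots,\lambda_n)$ be admissible, and let $1\le i\le n$. There is a convex combination $\mu^{(i)}$ of staircases such that $\mu^{(i)}\le\lambda$ coordinatewise and $\mu^{(i)}_i=\lambda_i$.
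\end{lem}
\begin{proof}
Put $\gamma_l=\max\{0,\lambda_i-n+l\}$. Then $\gamma$ is a staircase with $\gamma_n=\lambda_i$. Put $\gamma'=(\gamma_1,\dots,\gamma_{n-1})$, and let $\lambda'$ be $\lambda$ with the $i$-th entry removed. Since $\lambda'_l\ge\lambda_l$ and $\lambda_i\le\lambda_n$, \eqref{eq:adm} gives $\sum_{l\le j}\lambda'_l\ge\sum_{l\le j}\gamma_l$ for $j\le n-1$.

Let $\Gamma$ be the convex hull of the permutations of $\gamma'$. We claim that $\lambda'\in\Gamma+\R_{\ge0}^{n-1}$. Otherwise, by separation, there is $\xi\in\R^{n-1}_{\ge0}$ with $\xi\cdot\lambda'<\xi\cdot\mu$ for all $\mu\in\Gamma$. Let $\xi^*$ be the decreasing rearrangement of $\xi$. The rearrangement inequality and summation by parts give $\xi\cdot\lambda'\ge\xi^*\cdot\lambda'\ge\xi^*\cdot\gamma'$. The last number is $\xi\cdot\mu$ for a permutation $\mu$ of $\gamma'$, which is a contradiction.

Choose $\mu\in\Gamma$ with $\mu\le\lambda'$, and insert $\lambda_i$ in the $i$-th place. The result is a convex combination of permutations of $\gamma$.
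\end{proof}

Fix an integer $c$ with $p^c>4n$ and $p^c\in n!\,\Z_p$, and put $\mathcal P=K[t^{p^c}]$. To a staircase $\gamma$ and an integer $k\ge0$, we attach a $K$-linear map $T:\mathcal P^n\to\mathcal P^n$. Put $q=p^{k+c}$ and $e_i=\lfloor k\gamma_i\rfloor$. Choose a permutation $w$ with $\gamma_{w(1)}\le\dots\le\gamma_{w(n)}$, so that
\begin{equation}\label{eq:e}
e_{w(1)}=0,\qquad0\le e_{w(j+1)}-e_{w(j)}\le k.
\end{equation}
For $y\in\mathcal P^n$, define
\[
z=\sum_{j=1}^nt^{j-1}y_{w(j)},\qquad(Ty)_{w(j)}=p^{e_{w(j)}}\Big(\frac{d^{j-1}z}{(j-1)!}\Big)(t^q).
\]
We apply $T$ to matrices column by column. We write $\ord$ for the order of vanishing at $t=0$.

\begin{lem}\label{lem:T}
\begin{enumerate}
\item[(a)] We have $|Ty|_1=|y|_1$ and $(Ty)(0)=\diag(p^{e_i})\,y(0)$.
\item[(b)] We have $\deg Ty+2n\le q(\deg y+2n)$ and $\ord Ty-2n\ge q(\ord y-2n)$.
\item[(c)] Let $Y\in M_n(\mathcal P)$. If $Y(0)$ is invertible and $Y'Y^{-1}\in p^cM_n(\Ot)$, then $TY$ has the same two properties.
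\end{enumerate}
\end{lem}
\begin{proof}
(a) The summands of $z$ involve distinct exponents modulo $p^c$. So $|z|_1=|y|_1$, and the coefficient of $t^{j-1}$ in $z$ is $y_{w(j)}(0)$. We have $(Ty)_{w(1)}=z(t^q)$, and the other entries have norm at most $|z|_1$.

(b) We have $\deg Ty\le q(\deg y+n)$ and $\ord Ty\ge q(\ord y-n)$, and $q\ge2$.

(c) For $b\ge1$, induction gives $d^bY\in p^cM_n(\Ot)Y$. So $d^bY/b!\in M_n(\Ot)Y$ for $0\le b<n$. Here $z$ is a row vector. Let $W$ be the matrix with rows $d^{j-1}z/(j-1)!$. By the Leibniz rule, $W=SY$ with $S\in M_n(\Ot)$. As in (a), $S(0)$ is a permutation matrix. Hence $S\in GL_n(\Ot)$, and
\[
G=W'W^{-1}=S'S^{-1}+SY'Y^{-1}S^{-1}\in M_n(\Ot).
\]
For $j<n$, the only non-zero entry in row $j$ of $G$ is $G_{j,j+1}=j$. Put $\Delta=\diag(p^{e_{w(j)}})$. By \eqref{eq:e}, $p^k\Delta G\Delta^{-1}$ is integral. Up to the order of its rows, $TY$ is $\Delta W(t^q)$. The logarithmic derivative of this matrix is $qt^{q-1}\Delta G(t^q)\Delta^{-1}$, which lies in $p^cM_n(\Ot)$.
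\end{proof}

\begin{proof}[Proof of the ``if'' part of (i)]
The equation $y'=y/p$ has radius $\omega/p$ over $\mathcal E$, and it has no non-zero solution in $K\{t\}$. Adding copies of it, we reduce to the case $m=n$.

Write $\mu^{(i)}=\sum_l\eta_{i,l}\gamma_{i,l}$ as a finite convex combination of staircases $\gamma_{i,l}$. For $\nu\ge1$, define $i(\nu)\in\{1,\dots,n\}$ by $i(\nu)\equiv h\pmod n$, where $h\ge 1$ and $h!\le\nu<(h+1)!$. Let {\it round} $\nu$ be the finite list of the maps attached to the pairs $(\gamma_{i(\nu),l},\lfloor\nu\eta_{i(\nu),l}\rfloor)$, as $l$ varies. Concatenating the rounds, we obtain a sequence of maps $T_1,T_2,\dots$, with associated data $q_s$ and $e^{(s)}\in\Z^n$. Put
\[
Q_s=q_1\cdots q_s,\qquad b(s)=e^{(1)}+\dots+e^{(s)}.
\]
If $T_s$ belongs to round $\nu$, then
\[
\log_pQ_s=\frac{\nu^2}2+O(\nu),\qquad b(s)=\sum_{\nu'\le\nu}\nu'\mu^{(i(\nu'))}+O(\nu).
\]
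It follows that
\begin{equation}\label{eq:lim}
\lim_{s\to\infty}\frac{\log Q_{s+1}}{\log Q_s}=1,\qquad\limsup_{s\to\infty}\frac{b_i(s)}{\log_pQ_s}=\lambda_i.
\end{equation}
Indeed, the upper bound for the $\limsup$ holds because every $\mu^{(i')}$ is at most $\lambda$. For the lower bound, take $\nu=(h+1)!-1$ with $h\equiv i\pmod n$. The rounds from $h!$ to $\nu$ then contribute $(\lambda_i+o(1))\nu^2/2$ to $b_i(s)$.

Define
\[
Z_s=T_1T_2\cdots T_s\big(\diag(p^{-b_i(s)})\big).
\]
By Lemma~\ref{lem:T}, $Z_s(0)=1$, the matrix $Z_s'Z_s^{-1}$ is integral, and $\deg Z_s\le2nQ_s$. Moreover,
\begin{equation}\label{eq:size}
|Z_s\xi|_1=\max_i|\xi_i|\,p^{b_i(s)}\qquad(\xi\in K^n).
\end{equation}
The matrix $T_{s+1}(\diag(p^{-b_i(s+1)}))-\diag(p^{-b_i(s)})$ is a polynomial in $t^{q_{s+1}}$ without constant term. Since $q_{s+1}>4n$, Lemma~\ref{lem:T}(b) gives
\[
\ord(Z_{s+1}-Z_s)\ge Q_s(q_{s+1}-2n)>2nQ_s.
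\]
So the $Z_s$ converge $t$-adically to a matrix $Z\in GL_n(\Kt)$, and $Z_s$ is the part of $Z$ of degree at most $2nQ_s$. The matrix $A=Z'Z^{-1}$ is the $t$-adic limit of the $Z_s'Z_s^{-1}$, so it lies in $M_n(\Ot)$.

By \eqref{eq:lim} and \eqref{eq:size}, for every $\xi\ne0$ the vector $Z\xi$ lies in $K\{t\}^n$ and has order $\max\{\lambda_i;\xi_i\neq0\}$. Hence the system $v'=Av$ has $n$ independent convergent solutions, and its slopes are $\lambda_1,\dots,\lambda_n$.
\end{proof}

\subsection*{Construction for arbitrary slopes}

We use the classical conjugation of Hermite's operator to Euler's operator. Put
\[
H=td-2p\,d^2,\qquad U=\exp(-p\,d^2)=\sum_{j\ge0}\frac{(-p)^j}{j!}d^{2j}.
\]

\begin{lem}\label{lem:H}
\begin{enumerate}
\item[(a)] The operator $U$ is a $K$-linear automorphism of $K\{t\}$, and it preserves $|\cdot|_\rho$ for $p^{-1/2}<\rho<1$. We have $H\circ U=U\circ td$.
\item[(b)] Let $a\in\Z_p$ and $p^{-1/2}<\alpha<1$. Consider the rank two module of the equation $(H+a)y=0$ over $K\langle\alpha/t,t]\!]_0$. It has a rank one submodule with a basis $x$ such that $\theta x=ax$. This submodule has radius $1$, and the quotient has radius $<1$, both over $\mathcal E$ and over $F_\rho$ for $\alpha\le\rho<1$.
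\end{enumerate}
\end{lem}
\begin{proof}
(a) The $j$-th term of $U$ has operator norm at most $(p\rho^2)^{-j}$ for $|\cdot|_\rho$. So $U$ converges, and $U-1$ has norm $<1$. The inverse of $U$ is $\exp(p\,d^2)$. The last identity follows from $d^{2j}\circ td=(td+2j)\circ d^{2j}$.

(b) Formally, $U(t^{-a})=t^{-a}u$, where
\[
u=\sum_{j\ge0}(-p)^j\frac{(2j)!}{j!}\binom{-a}{2j}t^{-2j}
\]
is a unit of $K\langle\alpha/t,t]\!]_0$. The computation in (a) gives $(H+a)(t^{-a}u)=0$. So, in the coordinates $(y,y')$, the vector $x=(u,u'-au/t)$ satisfies $\theta x=ax$. The module it spans has radius $1$, because $a\in\Z_p$ (\cite[Example 9.5.2]{pde}). Taking determinants, we see that the quotient is given by the equation $y'=(t/(2p)+a/t)y$. The coefficient has $\rho$-Gauss norm $>\rho^{-1}$ for $\alpha\le\rho\le1$. Hence the quotient has radius $<\omega$.
\end{proof}

\begin{proof}[Proof of (ii)]
As before, we may assume that $m=N+1$. Put $i_1=1$ and $i_{k+1}=i_k+p^{i_k}$, and let $a=-\lim i_k\in\Z_p$. Then $|i_k+a|=p^{-i_k}$ for all $k$. In particular, $a\notin\Z$, so $td+a$ is injective on $\Kt$. For $1\le l\le N-1$, put
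\[
f_l=\sum_{k\equiv l\ (\mathrm{mod}\ N-1)}p^{-e_k}t^{i_k},\qquad
e_k=\begin{cases}
\lfloor\lambda_l\log_pi_k\rfloor&\text{if }l\le n\text{ and }\lambda_l<\infty,\\
\lfloor\sqrt{i_k}\rfloor&\text{if }l\le n\text{ and }\lambda_l=\infty,\\
i_k&\text{if }l>n.
\end{cases}
\]
For $l\le n$, the series $f_l$ lies in $K\{t\}$ and has order $\lambda_l$. For $l>n$, it does not lie in $K\{t\}$. In all cases, $(td+a)f_l$ is bounded. So $h_l=U((td+a)f_l)$ lies in $\Kt_0$. Consider the system
\[
(H+a)y=\sum_{l=1}^{N-1}h_lz_l,\qquad z_1'=\dots=z_{N-1}'=0.
\]
The leading coefficient of $H$ is a non-zero constant. Hence, in the coordinates $(y,y',z_1,\dots,z_{N-1})$, the system defines a module of rank $N+1$ over $\Kt_0$. By Lemma~\ref{lem:H}(b), exactly $N$ of its radii over $\mathcal E$ are equal to $1$.

By Lemma~\ref{lem:H}(a), a pair $(y,z)\in K\{t\}\times K^{N-1}$ is a solution if and only if $U^{-1}y=\sum z_lf_l$. The $f_l$ have disjoint supports. So the solutions in $K\{t\}$ correspond bijectively to the vectors $z$ with $z_l=0$ for $l>n$. Since $U$ preserves orders and $d$ does not increase them, the solution attached to $z\neq0$ has order $\max\{\lambda_l;z_l\neq0\}$. Hence $\dim V=n$, and the slopes are $\lambda_1,\dots,\lambda_n$.
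\end{proof}

If $n\ge m-1$, then $N=n$ by the transfer theorem. If $n\le m-2$, we may take $N=n+1$. This gives the last assertion of Main Theorem.

\section{Appendix 1: Optimality of Theorem \ref{thm:exp}}

Let $N\ge2$ and $\tau\ge1$. Put $e_0=0$ and $e_{k+1}=\lfloor\tau e_k\rfloor+2$, and define
\[
a=-\sum_{k\ge0}p^{e_k},\qquad i_k=\sum_{l\le k}p^{e_l}.
\]
The $p$-adic digits of $-a$ are not eventually constant, so $a\notin\Z$. We have $p^{e_k}\le i_k\le\frac43p^{e_k}$ and $|i_k+a|=p^{-e_{k+1}}$. Hence $i_k^\tau|i_k+a|$ lies between two positive constants. Suppose that $i\in\Z$ and $|i+a|=p^{-s}$ with $e_k<s\le e_{k+1}$. Then $i\equiv i_k\pmod{p^s}$. So either $i=i_k$, or $|i|_\infty\ge p^s-i_k\ge p^s/3$. Therefore $a$ is $\tau$-Diophantine.

Let $M$ be the module of rank $2N-1$ defined by
\[
(H+a)^{N-1}y=\frac z{1-t},\qquad z'=0.
\]
Write $U^{-1}(1/(1-t))=\sum g_it^i$. Since $U^{-1}\equiv1\pmod p$ on $\Z_p[\![t]\!]$, every $g_i$ is a unit. By Lemma~\ref{lem:H}(a), $V$ is spanned by the solution $v$ given by
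\[
z=1,\qquad y=U\Big(\sum_{i\ge0}\frac{g_i}{(i+a)^{N-1}}t^i\Big).
\]
By the properties of $a$, this solution has order exactly $\tau(N-1)$.

It remains to check the hypotheses of Theorem~\ref{thm:exp}. The submodule of $M$ defined by $z=0$ is a successive extension of $N-1$ copies of the module in Lemma~\ref{lem:H}(b), and the quotient of $M$ by it is trivial. So exactly $N$ radii of $M\otimes\mathcal E$ are equal to $1$. The Robba part is $\An v\oplus M_a$, where $M_a$ is a successive extension of $N-1$ copies of the rank one module $\theta x=ax$.

Since $\An=K\oplus td(\An)$, induction on the rank gives a basis of $M_a$ on which $\theta-a$ acts by a constant nilpotent matrix. The function $1-\one_{a+p^j\Z_p}$ is divisible in $\LA_j$ by every power of the function $s\mapsto s-a$. So $\one_{a+p^j\Z_p}(\theta)$ fixes this basis. Together with $v$, the basis satisfies Definition~\ref{dfn:exp} for all $j$, with the exponent $(0,a,\dots,a)$. This completes the proof of Theorem~\ref{thm:exp}.

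\section{Appendix 2: An example of rank two}

By Main Theorem, the slopes $(1,1)$ occur for $m=n=2$. We verify this by a construction that is independent of the rest of the paper.

Put $b_k=k!$ and $h_k=b_k+2(b_1+\dots+b_{k-1})$. Let $E_k=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ for odd $k$, and $E_k=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$ for even $k$. Define $Z_0=1$ and
\[
Z_k=Z_{k-1}\big(1+p^{-b_k}t^{p^{h_k}}E_k\big)\in SL_2(\mathbb Q[t]).
\]
Then $|Z_k^{\pm1}|_1\le p^{b_1+\dots+b_k}$, and
\[
Z_k'Z_k^{-1}=Z_{k-1}'Z_{k-1}^{-1}+p^{h_k-b_k}t^{p^{h_k}-1}Z_{k-1}E_kZ_{k-1}^{-1}.
\]
By induction, this matrix is integral. So the $t$-adic limit $Z$ of the $Z_k$ satisfies $Z'=AZ$ with $A\in M_2(\Z_p[\![t]\!])$.

The coefficients of $Z$ in degrees less than $p^{h_{k+1}}$ are those of $Z_k$, so they have norm at most $p^{h_k}$. Hence $Z$ has entries in $\Kt_1$. Since $\deg Z_{k-1}<p^{h_k}$, the coefficient of $t^{p^{h_k}}$ in $Z$ is $p^{-b_k}E_k$. For $0\ne\xi\in K^2$, we have $E_k\xi\ne0$ for all odd $k$ or for all even $k$. As $b_k/h_k\to1$, every non-zero solution $Z\xi$ has order $1$.

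On the generic disc, the same equation has a non-zero bounded solution by a theorem of Robba \cite{Rob}, and all its solutions have order at most $1$ by Theorem~\ref{thm:Dw}. So the special slopes have sum $2$, while the generic slopes have sum at most $1$. If the two log-growth Newton polygons are given the same right endpoint, the special polygon therefore does not lie above the generic one. This is incompatible with \cite[Theorem 4.1.1]{And} in the form recalled in \cite[\S1]{Ohk15}, where no Frobenius structure is assumed. We have not used that statement. The example does not affect the semicontinuity theorem for modules with a Frobenius structure \cite{Ohk21}. The two columns of $Z$ reach their maximal rate of growth along different sequences of radii, so their orders cannot be read off at a common radius.

\end{document}
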